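\documentclass[aps,prd,10pt,a4paper,notitlepage,eqsecnum,nofootinbib]{revtex4-1}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Katz action, Noether charges and the Gibbs relation\\ for hairy AdS black holes in higher-derivative gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Anabal\'on, Deruelle and Juli\'e derived the Gibbs relation for static AdS black holes with long-range scalar hair from an action whose only boundary term is a generalized Katz vector. Their result concerns four-dimensional Einstein gravity, one value of the scalar mass and a two-parameter family of boundary conditions. We extend it to rotating black holes, to all dimensions $d+1\geq4$, and to a class of higher-derivative theories with arbitrary parity-even interactions. The scalar mass may lie anywhere in the window where both modes are normalizable, logarithmic cases included, and the modes may obey any boundary condition $\phi_2=W'(\phi_1)$. Under explicit fall-off conditions, we show that a constant multiple of Einstein's Katz vector, plus a vector $f\,\partial^\mu\phi$ which we construct, makes the action finite and stationary. A scaling identity then gives the Noether charges in closed form. They depend on the Lagrangian only through an effective Newton constant, the scalar mass and the coefficient of the logarithm, if there is one. These charges satisfy the Gibbs relation and the first law. For Einstein gravity we also find, in every dimension, the difference between the Katz term and the Gibbons-Hawking-York term with its counterterms.
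\end{abstract}

\maketitle

\section{A Katz action for higher-derivative gravity\\ with scalar and Maxwell fields}

Take a metric $g_{\mu\nu}$, a scalar $\phi$ and a Maxwell field $F=dA$ in $d+1\geq4$ dimensions, with the action
\begin{equation}
2\kappa I=\int\! d^{d+1}x\,(\hat L-\overline{\hat L})+\int\! d^{d+1}x\,\partial_\mu\hat k^\mu\,,\qquad k^\mu=\sigma\,k^\mu_{\rm K}+f(\phi,r)\,\partial^\mu\phi\,.\label{action}
\end{equation}
We set $\kappa=8\pi$ and $\hat X=\sqrt{-g}\,X$, and the last integral stands for a flux through the outer boundary. Bars refer to the AdS vacuum of the theory, whose radius is our unit of length:
\begin{equation}
d\bar s^2=-(1+r^2)\,dt^2+\frac{dr^2}{1+r^2}+r^2d\Omega^2_{d-1}\,,\qquad \bar\phi=0\,,\qquad\bar F=0\,.\label{ads}
\end{equation}
The vector $k^\mu_{\rm K}$ is the one that Katz introduced for Einstein's theory \cite{Katz,KBL},
\begin{equation}
k_{\rm K}^\mu=g^{\mu\nu}\Delta^\alpha_{\nu\alpha}-g^{\nu\alpha}\Delta^\mu_{\nu\alpha}\,,\qquad\Delta^\mu_{\nu\alpha}=\Gamma^\mu_{\nu\alpha}-\bar\Gamma^\mu_{\nu\alpha}\,,
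\end{equation}
and the function $f$ will be constructed in Section III.

We expand the Lagrangian about its vacuum. The tensor ${\cal R}_{\mu\nu\alpha\beta}=R_{\mu\nu\alpha\beta}+2g_{\mu[\alpha}g_{\beta]\nu}$ and its contractions ${\cal R}_{\mu\nu}$ and ${\cal R}$ vanish on (\ref{ads}). With $C_{\mu\nu\alpha\beta}$ the Weyl tensor and $\tilde R_{\mu\nu}$ the tracefree Ricci tensor, we take
\begin{equation}
L=\sigma\big(R+d(d-1)\big)+a\,C_{\mu\nu\alpha\beta}C^{\mu\nu\alpha\beta}+b\,\tilde R_{\mu\nu}\tilde R^{\mu\nu}+c\,{\cal R}^2-\frac12(\partial\phi)^2-\frac12m^2\phi^2-\frac14F^2+L_3\,.\label{L}
\end{equation}
Here $\sigma,a,b,c$ are constants. The interaction $L_3$ is any smooth scalar built from ${\cal R}_{\mu\nu\alpha\beta}$, $\phi$, $F$ and finitely many of their covariant derivatives, which is at least cubic in these fields, is even in $F$, and contains no Levi-Civita tensor. The class includes Lovelock and $f({\rm Riemann})$ gravities, arbitrary potentials, non-minimal and derivative couplings, and non-linear electrodynamics. It does not include a linear mixing $\phi\,{\cal R}$.

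The scalar mass lies in the window where both of its modes are normalizable \cite{BF},
\begin{equation}
m^2=\Delta(\Delta-d)\,,\qquad \frac d2-1<\Delta\leq\frac d2\,,\label{window}
\end{equation}
and we shall use the abbreviations
\begin{equation}
n=\frac d\Delta\,,\qquad \lambda=\begin{cases}d-2\Delta&\hbox{if }\Delta<d/2\\ 1&\hbox{if }\Delta=d/2\end{cases}\,,\qquad\sigma_*=\sigma+4(d-2)\,a\,.
\end{equation}
Thus $2\leq n<6$, and $n<4$ when $d\geq4$.

The action of Anabal\'on, Deruelle and Juli\'e \cite{ADJ} (ADJ below) corresponds to Einstein gravity with $d=3$, $\Delta=1$, no cubic term in the potential, and $f=\frac12\phi(1+C\phi)$. For Gauss-Bonnet gravity without hair, curvature-dependent Katz vectors were built in \cite{DKO,DMO}. We shall not need them. The idea of multiplying Einstein's boundary term by the constant $\sigma=-\bar L/2d$ comes from Bueno, Cano and Ruip\'erez \cite{BCR}, who proposed it for the Gibbons-Hawking-York (GHY) term and the counterterms of pure higher-curvature gravity; see also \cite{Araya}.

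\section{The variation of the action}

Integration by parts gives \cite{IW94}
\begin{equation}
\delta\hat L=\hat{\cal E}_{\mu\nu}\,\delta g^{\mu\nu}+\hat{\cal E}_\phi\,\delta\phi-\frac12\hat{\cal F}^{\mu\nu}\delta F_{\mu\nu}+\partial_\mu\hat\Theta^\mu\,,\label{dL}
\end{equation}
where ${\cal F}^{\mu\nu}=F^{\mu\nu}+\cdots$ is odd in $F$. The field equations are ${\cal E}_{\mu\nu}={\cal E}_\phi=\partial_\nu\hat{\cal F}^{\mu\nu}=0$, and
\begin{align}
\Theta^\mu&=2P^{\mu\nu\alpha\beta}\nabla_\beta\delta g_{\nu\alpha}-2\nabla_\beta P^{\mu\nu\alpha\beta}\,\delta g_{\nu\alpha}-\partial^\mu\phi\,\delta\phi+\Theta_3^\mu\,,\\
P^{\mu\nu\alpha\beta}&=\frac{\partial(L-L_3)}{\partial R_{\mu\nu\alpha\beta}}=\sigma g^{\mu[\alpha}g^{\beta]\nu}+2a\,C^{\mu\nu\alpha\beta}+(\hbox{terms linear in }{\cal R}_{\mu\nu})\,.\label{P}
\end{align}
The contribution $\Theta_3^\mu$ of $L_3$ is covariant and linear in $\delta g$, $\delta\phi$, $\delta F$ and their derivatives. Each of its coefficients contains a first derivative of $L_3$ with respect to one of its arguments, and is therefore at least quadratic in ${\cal R}_{\mu\nu\alpha\beta}$, $\phi$ and $F$. Nothing else about $\Theta_3^\mu$ will be used.

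We consider variations which vanish near the initial and final slices, or are periodic in time. On shell, $2\kappa\,\delta I$ is then the integral at $r\to\infty$ of $\hat V^r-\hat{\cal F}^{r\nu}\delta A_\nu$, where
\begin{equation}
\hat V^\mu=\hat\Theta^\mu+\delta\hat k^\mu\,.
\end{equation}
The part of $\hat\Theta^\mu$ proportional to $\sigma$ combines with $\sigma\,\delta\hat k^\mu_{\rm K}$ into $\sigma(\Delta^\alpha_{\nu\alpha}\delta\hat g^{\mu\nu}-\Delta^\mu_{\nu\alpha}\delta\hat g^{\nu\alpha})$, which vanishes on the background.

Let us give degree one to $\phi$ and $\delta\phi$, and degree two to $g-\bar g$ and $\delta g$, however many derivatives act on them. For $F=0$ and $f=\phi/2$ we have just shown that
\begin{equation}
V^\mu=\frac12\big(\phi\,\partial^\mu\delta\phi-\partial^\mu\phi\,\delta\phi\big)+(\hbox{terms of degree}\geq3)\,.\label{Vdeg}
\end{equation}
The terms of higher degree depend on the whole Lagrangian, and their flux may diverge. We now show that $f$ can always absorb them.

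\section{Asymptotically AdS configurations\\ and the boundary conditions selected by the variational principle}

We use the static orthonormal coframe $\bar\omega^A$ of (\ref{ads}), where $A=\perp$ is radial and $A=i$ is tangential. The boundary coordinates are $x^i$, and a dot denotes $r\partial_r$. The symbol ${\cal O}(r^{-s})$ stands for a quantity bounded by $r^{-s}$ times a power of $\ln r$, together with its variation and its derivatives with respect to $\ln r$ and $x^i$. For a tensor it refers to frame components. The symbol $o(r^{-s})$ means ${\cal O}(r^{-s'})$ for some $s'>s$. The volume element of the unit sphere is left out of densities and included in $\oint$.\\

The slowly decaying part of the fields will be modelled on a planar ``wall'',
\begin{equation}
ds^2=N(r)^2\,\frac{dr^2}{r^2}+r^2\eta_{ij}dx^idx^j\,,\qquad\phi=\psi(r)\,,\qquad F=0\,,\label{wall}
\end{equation}
whose background is $N=1$, $\psi=0$. Its Weyl tensor vanishes, and
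\[
R=\frac{2d\dot N}{N^3}-\frac{d(d+1)}{N^2}\,,\qquad\tilde R_{\mu\nu}\tilde R^{\mu\nu}=\frac{d(d-1)^2}{d+1}\,\frac{\dot N^2}{N^6}\,.
\]
Varying $\int dr\,r^{d-1}NL$ with respect to $N$ and $\psi$ gives
\begin{gather}
{\cal E}_{\perp\perp}=-d(d-1)\,\chi(-r\partial_r)(N-1)+\cdots\,,\qquad{\cal E}_\phi=(r\partial_r+\Delta)(r\partial_r+d-\Delta)\psi+\cdots\,,\label{walleq}\\
\chi(s)=\sigma+b\,\frac{d-1}{d+1}\,s(d-s)+c\,\frac{4d}{d-1}\,(s+1)(d+1-s)\,.
\end{gather}
The omitted terms are at least quadratic in $N-1$ and $\psi$, and have constant coefficients. We assume that the vacuum is non-degenerate, in the sense that
\begin{equation}
\chi(d)\neq0\,,\qquad\chi(k\Delta)\neq0\quad\hbox{for all integers }2\leq k<n\,.\label{nondeg}
\end{equation}
In Lovelock gravity $b=-4a\frac{d-2}{d-1}$ and $c=a\frac{(d-1)(d-2)}{d(d+1)}$, so that $\chi=\sigma_*$ and (\ref{nondeg}) just says $\sigma_*\neq0$.

We solve ${\cal E}_{\perp\perp}=o(r^{-d})$ and ${\cal E}_\phi=o(r^{\Delta-d})$ in powers of $u=\phi_1r^{-\Delta}$. At order $u^k$ the non-linear terms involve lower orders only, while the linear operators multiply $u^k$ by $\chi(k\Delta)$ and by $\Delta^2(k-1)(k+1-n)$. The recursion therefore proceeds up to the order $r^{\Delta-d}$ of $\psi$, where a second free constant appears, with a logarithm if $n$ is an integer. Neither feeds back into ${\cal E}_\phi$ at the required accuracy. Hence
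\begin{equation}
\psi=\sum_{1\leq k<n-1}p_k\,u^k+B\,r^{\Delta-d}\,,\qquad B=\phi_2+p\,\phi_1^{n-1}\ln r\,,\qquad N=1+\sum_{2\leq k<n}q_k\,u^k+q\,r^{-d}\,.\label{wallsol}
\end{equation}
Here $p_1=1$, the numbers $p_k$, $q_k$ and $p$ are fixed by the Lagrangian, and $q$ is a uniquely determined polynomial in $\phi_1$, $\phi_2$ and $\ln r$. Terms in $p$ are absent unless $n$ is an integer. For $n=2$ the sums are empty, and we define $\phi_1$ by setting $p=1$. The remaining equation, ${\cal E}_{ij}=o(r^{-d})$, follows from the Bianchi identity $2\nabla^\mu{\cal E}_{\mu\nu}=-{\cal E}_\phi\,\partial_\nu\phi$, whose radial component determines ${\cal E}_{ij}\propto\eta_{ij}$ algebraically.

We now let $\phi_1$ and $\phi_2$ depend on $x^i$ in (\ref{wallsol}), and call a configuration asymptotically AdS if
\begin{equation}
\begin{gathered}
ds^2=d\bar s^2+(N^2-1)\frac{dr^2}{1+r^2}+r^{-d}\,h_{AB}(x)\,\bar\omega^A\bar\omega^B+o(r^{-d})\,,\\
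\phi=\psi+o(r^{\Delta-d})\,,\qquad A=A_P+{\cal O}(r^{1-d})\,.
\end{gathered}\label{falloff}
\end{equation}
The monopole $A_P=-4P\cos\theta\,d\varphi$ is present only for $d=3$. No symmetry is assumed. These conditions adapt to (\ref{L}) those given by Henneaux et al. \cite{HMTZ} for Einstein's theory, and they contain the expansions used by ADJ. They exclude any slowly decaying extra mode that a higher-derivative theory may possess. We write
\begin{equation}
\tau=\eta^{ij}h_{ij}\,,\qquad e_{ij}=h_{ij}-\frac\tau d\,\eta_{ij}\,.
\end{equation}

All our calculations at infinity rest on the following observation.

\medskip\noindent
{\bf Lemma.} {\it Let $X$ be a tensor built smoothly and covariantly, without the Levi-Civita tensor, from $\bar g$, $g$, $\phi$, $F$, their variations, and finitely many derivatives. Its coefficients may be polynomial in $\ln r$. Suppose that $X$ is even in $F$, vanishes on the background, and has no term linear in $\phi$ or $\delta\phi$ alone. Then, on (\ref{falloff}), its components with an even number of tangential indices are
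\begin{equation}
X=X_{\rm wall}+X_{\rm lin}+o(r^{-d})\,.\label{split}
\end{equation}
Here $X_{\rm wall}$ is evaluated on (\ref{wall}), and $X_{\rm lin}$ is the linearization of $X$ about planar AdS along $r^{-d}h_{AB}$. In both, $\phi_1$, $\phi_2$ and $h_{AB}$ are treated as constants. The components with an odd number of tangential indices are $o(r^{1-d})$.}

\medskip\noindent
{\it Proof.} Expand $X$ about the background. Terms containing $F$ are ${\cal O}(r^{2-2d})=o(r^{-d})$. So is $r^{-d}h_{AB}$ when multiplied by any other decaying factor, and so is the remainder in $\phi$, which always comes with a factor ${\cal O}(r^{-\Delta})$. There remain a term linear in $r^{-d}h_{AB}$, and terms built from $N-1$ and $\psi$, which are ${\cal O}(r^{-2\Delta})$.

On frame components the background derivative acts as $\bar\nabla=\nabla_0+r^{-1}{\cal D}+{\cal O}(r^{-2})$. Here $\nabla_0$ is the derivative of planar AdS acting on $x$-independent components, and ${\cal D}$ is the derivative of the metric $-dt^2+d\Omega^2$. In the term linear in $h_{AB}$ only $\nabla_0$ matters. In the other terms, corrections of relative order $r^{-2}$ are $o(r^{-d})$, because $2\Delta+2>d$. A correction with a single ${\cal D}$ is ${\cal O}(r^{-2\Delta-1})=o(r^{1-d})$. It has an odd number of free tangential indices, since $N$ and $\psi$ are scalars and all other tangential indices come in pairs from $\eta_{ij}$. \hfill$\Box$

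\medskip
Apply the lemma first to ${\cal E}_{\perp\perp}$, whose wall part is $o(r^{-d})$. By Lorentz invariance its linear part depends only on $h_{\perp\perp}$ and $\tau$. It is unchanged by $r\to r(1+\epsilon r^{-d})$, which shifts these two quantities by $-2d\epsilon$ and $2d\epsilon$. Comparison with (\ref{walleq}) at $\tau=0$ shows that it equals $-\frac12d(d-1)\chi(d)(h_{\perp\perp}+\tau)r^{-d}$. Therefore, on shell,
\begin{equation}
h_{\perp\perp}=-\tau\,.\label{trace}
\end{equation}

Consider next the boundary term of $\delta I$. The Maxwell part $\hat{\cal F}^{r\nu}\delta A_\nu$ is ${\cal O}(r^{2-d})$ at fixed $P$, and drops out. When $f$ is a polynomial in $\phi$ with no constant term, the lemma applies to $V^\mu$, which has no linear part. So $\hat V^r$ can be computed on the wall.

Start from $f=\phi/2$ and $n>2$, and insert (\ref{wallsol}) in (\ref{Vdeg}). A term of degree $\geq3$ which contains $B$ or $q$ is $o(r^{-d})$, and the terms in $u\,\delta u$ cancel. This leaves
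\begin{equation}
\hat V^r=\frac\lambda2(B\,\delta\phi_1-\phi_1\delta B)+\frac12(\phi_1\delta\dot B-\dot B\,\delta\phi_1)+r^d\,\Pi(u)\,u^2\delta u+o(1)\,,
\end{equation}
where the polynomial $\Pi$ depends on the theory. Whatever $\Pi$ is, the term containing it is a one-form in a single variable, hence an exact variation. There are thus numbers $v_k$ such that
\begin{equation}
\hat V^r=\frac\lambda2(\phi_2\delta\phi_1-\phi_1\delta\phi_2)+r^d\,\delta\Big[\sum_{3\leq k\leq n}v_k\,u^k-\frac{\lambda^2p}{2d}\,u^n\ln r\Big]+o(1)\,.\label{Vv}
\end{equation}
On the wall, the scalar part of $\hat k^r$ is $r^df\dot\psi/N$. Adding $f_k\phi^k$ to $f$, with $k\geq2$, therefore shifts $v_{k+1}$ by $-\Delta f_k$ and otherwise affects only the $v_j$ with $j>k+1$. This triangular system fixes the $f_k$ uniquely if all the $v_k$ are to vanish. Removing the logarithm in the same way, we obtain a polynomial in $\phi$ of degree at most four,
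\begin{equation}
f_0=\frac\phi2+\sum_{2\leq k\leq n-1}f_k\,\phi^k-\frac{(d-2\Delta)^2}{2d\Delta}\,p\,\phi^{n-1}\ln r\,,\label{f0}
\end{equation}
for which
\begin{equation}
\hat V^r=\frac\lambda2(\phi_2\delta\phi_1-\phi_1\delta\phi_2)+o(1)\,.\label{V0}
\end{equation}
For $n=2$ we have $f_0=\phi/2$, the terms of degree $\geq3$ are negligible, and $\hat V^r=\frac12(B\,\delta\dot B-\dot B\,\delta B)+o(1)$. This is again (\ref{V0}).

The function $f_0$ is easy to make explicit. If $n<3$, it is $\phi/2$ in every theory. If the only term of degree three in $L_3$ is $-g_3\phi^3$, the recursion gives $p_2=3g_3/[\Delta(3\Delta-d)]$ and $v_3=-\Delta p_2/6$ for $n>3$, and $p=-3g_3/\Delta$ and $v_3=p/6$ for $n=3$. Hence
\begin{equation}
f_0=\frac\phi2+\frac{g_3\,\phi^2}{2\Delta(d-3\Delta)}\quad(3<n<4)\,,\qquad f_0=\frac\phi2+\frac{g_3\,\phi^2}{2\Delta}\Big(\ln r-\frac1\Delta\Big)\quad(n=3)\,.
\end{equation}
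These cases exhaust the window (\ref{window}) for $d\geq4$, and no curvature coupling appears in them.\\

It remains to choose the boundary condition. Given any $C^2$ function $W$ with $W(0)=0$, define
\begin{equation}
f=f_0+f_W\,,\qquad f_W=\frac{w(\phi/z)}{\Delta\,r^d\,\phi}\,,\qquad w(y)=\lambda\Big(W(y)-\frac12\,y\,W'(y)\Big)\,,\label{f}
\end{equation}
where $z=r^{-\Delta}$ for $n>2$ and $z=r^{-d/2}\ln r$ for $n=2$. The function $w(y)/y$ is $C^1$, and we have $\phi/z\to\phi_1$ and $\dot\phi/z\to-\Delta\phi_1$. The contribution of $f_W$ to $\hat k^r$ therefore tends to $-w(\phi_1)$, and its variation tends to $-\delta w(\phi_1)$. Combining this with (\ref{V0}),
\begin{equation}
\lim_{r\to\infty}\hat V^r=\frac\lambda2\Big[(\phi_2-W')\,\delta\phi_1-\phi_1\,\delta(\phi_2-W')\Big]\,.\label{V}
\end{equation}

We have reached our first result. With $f$ given by (\ref{f}), the action is stationary on shell under all variations which preserve (\ref{falloff}), $P$, and the ``designer'' boundary condition \cite{HH}
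\begin{equation}
\phi_2=W'(\phi_1)\,.\label{bc}
\end{equation}
The variations need not be symmetric, nor solve the linearized equations.

For $n>2$ and $p=0$, the function $f$ is independent of $r$ when $w$ is homogeneous of degree $n$. In the ADJ theory, $W=-C\phi_1^3+\frac12D\phi_1^2$ gives back their $f=\frac12\phi(1+C\phi)$ and their constraint $\phi_2=-3C\phi_1^2+D\phi_1$. The constant $D$ is absent from their action because a quadratic term in $W$ always drops out of $w$.

\section{Mass and angular momenta as Noether charges}

Diffeomorphism invariance implies, for any vector $\xi$ and off shell, that \cite{IW94,IW95}
\begin{gather}
\xi^\mu\hat L-\hat\Theta^\mu({\cal L}_\xi)+2\hat{\cal E}^\mu{}_\nu\,\xi^\nu+\hat{\cal F}^{\mu\nu}\xi^\alpha F_{\alpha\nu}=\partial_\nu\hat{\cal K}_\xi^{\mu\nu}\,,\label{noether}\\
{\cal K}_\xi^{\mu\nu}=2P^{\mu\nu\alpha\beta}\nabla_\alpha\xi_\beta-4\,\xi_\beta\nabla_\alpha P^{\mu\nu\alpha\beta}+{\cal K}_3^{\mu\nu}\,.\label{komar}
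\end{gather}
Here $\Theta^\mu({\cal L}_\xi)$ is $\Theta^\mu$ with the variations replaced by Lie derivatives. The antisymmetric tensor ${\cal K}_3^{\mu\nu}$ is linear in $\xi$ and its derivatives. It is built from the coefficients of $\Theta_3^\mu$, and so is at least quadratic in ${\cal R}_{\mu\nu\alpha\beta}$, $\phi$ and $F$. The Katz-Bi\v c\'ak-Lynden-Bell superpotential \cite{KBL} of the action (\ref{action}), and the associated charge, are
\begin{equation}
2\kappa\hat J^{\mu\nu}=\hat{\cal K}_\xi^{\mu\nu}-\overline{\hat{\cal K}_\xi^{\mu\nu}}+2\,\xi^{[\mu}\hat k^{\nu]}\,,\qquad{\cal Q}[\xi]=-\lim_{r\to\infty}\oint\hat J^{tr}\,.
\end{equation}
We take for $\xi$ a time translation or a rotation of the background. The mass is $M={\cal Q}[\partial_t]$ and the angular momenta are $J_a=-{\cal Q}[\partial_{\varphi_a}]$.

We already know that $f_W$ contributes $\xi^tw(\phi_1)$ to $-2\kappa\hat J^{tr}$, so let $f=f_0$ for now. Since $\xi$ is a Killing vector of $\bar g$, the superpotential is a linear combination of $\xi$ and $\bar\nabla\xi$, with coefficients to which the lemma applies. The frame components $\xi_i$ and $\bar\nabla_\perp\xi_i$ are ${\cal O}(r)$, and agree with those of a planar translation up to relative order $r^{-2}$. The components $\bar\nabla_i\xi_j$ are ${\cal O}(1)$, and their coefficients in $J^{0\perp}$ have three tangential indices. They do not contribute, because $\hat J^{tr}\sim r^{d-1}J^{0\perp}$. Thus $\hat J^{tr}=\hat J^{tr}_{\rm lin}+\hat J^{tr}_{\rm wall}+o(1)$, and both parts can be computed for a constant vector $\xi^i$ in the planar geometry.\\

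({\it i}) {\it The linear part.} By Lorentz invariance and index parity, $h_{\perp i}$ does not contribute. For a metric with $g_{ri}=0$, let $\gamma_{ij}$ and $K_{ij}$ be the induced metric and the extrinsic curvature at constant $r$, and set ${\cal N}^2=g_{rr}/\bar g_{rr}$. The definition of the Katz vector gives
\begin{equation}
\hat k_{\rm K}^r=\sqrt{-\gamma}\,\Big[2K-\bar K_{ij}\big({\cal N}\gamma^{ij}+{\cal N}^{-1}\bar\gamma^{ij}\big)\Big]\,.\label{kK}
\end{equation}
For a translation one also has $2\sqrt{-g}\,\nabla^{[i}\xi^{r]}=-2\sqrt{-\gamma}\,K^i_j\xi^j$. Using (\ref{trace}) we find, to first order in $h_{AB}$,
\begin{equation}
\sqrt{-\gamma}=r^d+\frac\tau2\,,\qquad K^i_j=\delta^i_j-\frac d2\,e^i_j\,r^{-d}\,,\qquad\hat k^r_{\rm K}=\tau\,.
\end{equation}
The terms in $\sigma$ then contribute $\sigma d\,e^i_j\xi^j$ to $2\kappa\hat J^{ir}$.\footnote{This also shows that the coefficient of $k^\mu_{\rm K}$ in (\ref{action}) cannot be changed. Replacing $\sigma$ by $\sigma'$ would leave a term $(\sigma'-\sigma)\delta\tau$ in $\hat V^r$, even without hair.}

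Moreover $R^i_j=-\dot K^i_j/{\cal N}-KK^i_j$ and $R^\perp_\perp=-\dot K/{\cal N}-K^i_jK^j_i$ keep their background values. Hence ${\cal R}_{\mu\nu}=0$, and $\nabla_\alpha C^{\mu\nu\alpha\beta}=0$ by the Bianchi identity. The only other term in (\ref{komar}) is then $4aC^{\mu\nu\alpha\beta}\nabla_\alpha\xi_\beta$, with
\begin{equation}
C^{\perp i}{}_{\perp j}=\delta^i_j-\dot K^i_j/{\cal N}-K^i_kK^k_j=-\frac{d(d-2)}2\,e^i_j\,r^{-d}\,.\label{weyl}
\end{equation}
It contributes $4a(d-2)d\,e^i_j\xi^j$. Altogether,
\begin{equation}
-2\kappa\hat J^{tr}_{\rm lin}=d\,\sigma_*\,e_{0j}\,\xi^j\,.\label{Jlin}
\end{equation}

({\it ii}) {\it The wall part.} A direct evaluation would require ${\cal K}_3^{\mu\nu}$ and all the coefficients in (\ref{wallsol}). We avoid it by a scaling argument, of the kind used to derive Smarr relations in \cite{BT,LLP}.

Lorentz invariance of the wall gives $\hat{\cal K}^{ir}_\xi=Y(r)\,\xi^i$ for constant $\xi^i$. Consider also the dilatation $\zeta=r\partial_r-x^i\partial_i$. Since $\hat{\cal K}_\xi$ is linear in $\xi$ and its partial derivatives, with coefficients independent of $x^i$, we have $\hat{\cal K}^{ir}_\zeta=-Yx^i$ up to a term independent of $x^i$. The $t$ component of (\ref{noether}) for $\partial_t$, and its $r$ component for $\zeta$, therefore read
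\begin{equation}
r\hat L=\dot Y+o(1)\,,\qquad r\hat L-\hat\Theta^r({\cal L}_\zeta)=d\,Y+o(1)\,,
\end{equation}
where we used ${\cal E}_{\mu\nu}=o(r^{-d})$. Subtracting, $(r\partial_r-d)Y=\hat\Theta^r({\cal L}_\zeta)+o(1)$. For the background, $(r\partial_r-d)\bar Y=0$.

The dilatation preserves $dr/r$ and $r\,dx^i$, so it acts on the wall by $\delta_\zeta N=\dot N$ and $\delta_\zeta\psi=\dot\psi$. Because the equations (\ref{walleq}) are autonomous, this is a variation within the family (\ref{wallsol}), with
\begin{equation}
\delta_\zeta\phi_1=-\Delta\phi_1\,,\qquad\delta_\zeta\phi_2=-(d-\Delta)\phi_2+p\,\phi_1^{n-1}\,.\label{dil}
\end{equation}
Furthermore $r^{-d}\hat k^r$ depends on $r$ only through $N$, $\psi$, $\dot\psi$ and the logarithm in (\ref{f0}). Hence
\[
(r\partial_r-d)\hat k^r=\delta_\zeta\hat k^r+\frac{(d-2\Delta)^2}{2d}\,p\,\phi_1^n+o(1)\,.
\]
When we add these equations, $\hat\Theta^r({\cal L}_\zeta)$ and $\delta_\zeta\hat k^r$ combine into $\hat V^r$, which is known from (\ref{V0}) and (\ref{dil}). For $\xi=\partial_t$ the result is
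\begin{equation}
(r\partial_r-d)\,2\kappa\hat J^{tr}_{\rm wall}=\lambda\Big(\frac{d-2\Delta}2\,\phi_1\phi_2-\frac pn\,\phi_1^n\Big)+o(1)\,.
\end{equation}
We multiply by $r^{-d-1}$ and integrate from $r$ to infinity. There is no contribution from infinity, since $r^{-d}\hat J^{tr}_{\rm wall}={\cal O}(r^{-2\Delta})$. It follows that $\hat J^{tr}_{\rm wall}$ has a finite limit:
\begin{equation}
-2\kappa\hat J^{tr}_{\rm wall}\to\frac\lambda d\Big(\frac{d-2\Delta}2\,\phi_1\phi_2-\frac pn\,\phi_1^n\Big)\,.\label{Jwall}
\end{equation}

Adding (\ref{Jlin}), (\ref{Jwall}) and $w(\phi_1)$, and imposing (\ref{bc}), we obtain our second result:
\begin{equation}
M=\frac1{2\kappa}\oint\Big[d\,\sigma_*\,e_{00}+\lambda\Big(W-\frac\Delta d\,\phi_1W'-\frac{p}{nd}\,\phi_1^n\Big)\Big]\,,\qquad J_a=-\frac{d\,\sigma_*}{2\kappa}\oint e_{0j}\,(\partial_{\varphi_a})^j\,.\label{mass}
\end{equation}
The components of $\partial_{\varphi_a}$ are taken in the orthonormal frame of the unit sphere. The charges are finite, and the Lagrangian enters them only through $\sigma_*$, $\Delta$ and $p$.

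By (\ref{weyl}), the terms in $e_{ij}$ are the conformal charges of Ashtekar and Das \cite{AD} multiplied by $\sigma_*$, a factor familiar from higher-curvature gravity without hair \cite{Pang,SST}. For Einstein gravity, the scalar term is known from Hamiltonian methods \cite{HMTZ,AM,AAM}. Equation (\ref{mass}) shows that the two contributions simply add in all the theories (\ref{L}), and that the scalar one is not rescaled.

For a spherical solution with $-g_{tt}=r^2+1-\mu\,r^{2-d}+\cdots$ in Schwarzschild coordinates, $d\,e_{00}=(d-1)\mu$. In the ADJ case $\mu=2m_g$, and (\ref{mass}) reduces to their $M=m_g+D\phi_1^2/24$.

\section{On-shell action and the Gibbs relation}

Consider a solution obeying (\ref{falloff}), whose fields $g$, $\phi$ and $F$ are invariant under
\begin{equation}
\xi=\partial_t+\Omega_a\,\partial_{\varphi_a}\,.
\end{equation}
We suppose that $\xi$ generates a Killing horizon of surface gravity $2\pi T=2\pi/\beta$, that the fields are smooth on its compact and connected bifurcation surface ${\cal H}$, and that the exterior is simply connected. No other symmetry is needed. When a magnetic charge is present or is varied, we restrict ourselves to $\Omega_a=0$.

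The electric potential is defined by $\partial_\nu\Phi=\xi^\alpha F_{\alpha\nu}$. By (\ref{falloff}) it can be normalized so that $\Phi={\cal O}(r^{2-d})$, and it takes a constant value $\Phi_Q$ on ${\cal H}$. The electric charge is given by $2\kappa Q=\oint\hat{\cal F}^{tr}$. At the horizon we use the result of Iyer and Wald (\cite{IW94}, Section 6). It states that, for any smooth perturbation with $\xi$ held fixed,
\begin{equation}
\oint_{\cal H}\hat{\cal K}_\xi^{tr}=-2\kappa\,TS\,,\qquad\oint_{\cal H}\delta\hat{\cal K}_\xi^{tr}=-2\kappa\,T\,\delta S\,,\label{wald}
\end{equation}
where $S$ is Wald's entropy.

As in \cite{ADJ}, $I_{\rm on\,shell}$ denotes minus the Euclidean action. The time integral gives a factor $\beta$, the Lagrangian is integrated over a slice $\Sigma$ of constant $t$ which ends on ${\cal H}$, and the background Lagrangian is integrated over a full ball. Since $\Theta^\mu({\cal L}_\xi)=0$, the identity (\ref{noether}) becomes
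\begin{equation}
\hat L=\partial_\nu\big(\hat{\cal K}_\xi^{t\nu}-\Phi\,\hat{\cal F}^{t\nu}\big)\,,\qquad\overline{\hat L}=\partial_\nu\overline{\hat{\cal K}_\xi^{t\nu}}\,.
\end{equation}
Integrating up to a radius $r$ and adding the flux of $\hat k^\mu$, we get
\begin{equation}
\frac{2\kappa}\beta\,I_{\rm on\,shell}=\oint_r\big(2\kappa\hat J^{tr}-\Phi\,\hat{\cal F}^{tr}\big)+2\kappa\,(TS+\Phi_QQ)\,.\label{Ifinite}
\end{equation}
This step is the argument of \cite{IW95}, and it holds for any $f$. The choice of $f$ decides whether the right-hand side converges, and whether the charges it defines obey the first law. Convergence was proved in Section IV, and the first law will be proved in Section VI. Letting $r\to\infty$ gives the main result of this paper.

\medskip
{\it In every theory (\ref{L}) satisfying (\ref{window}) and (\ref{nondeg}), and for every boundary condition (\ref{bc}), the action (\ref{action}) with $f$ given by (\ref{f}) is finite and stationary on the black holes described above, and
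\begin{equation}
I_{\rm on\,shell}=S-\beta\,\big(M-\Omega_aJ_a-\Phi_QQ\big)\,,\label{gibbs}
\end{equation}
with $M$ and $J_a$ given by (\ref{mass}).}
\medskip

ADJ asked how their boundary term is related, in general, to the GHY term and its counterterms. We can now answer. Take Einstein gravity, $L=R-\frac12(\partial\phi)^2-U(\phi)-\frac14A(\phi)F^2$, in coordinates with $g_{ri}=0$. Let
\[
{\cal B}=\sqrt{-\gamma}\,\big[2K-2(d-1)+L_{\rm ct}\big]\,,
\]
where $L_{\rm ct}$ collects the counterterms built from the curvature of $\gamma_{ij}$ \cite{BK,EJM}. Each of them contains at least two tangential derivatives, and $\gamma-\bar\gamma={\cal O}(r^{-d})$. Thus $\sqrt{-\gamma}\,L_{\rm ct}$ differs from its background value by ${\cal O}(r^{-2})$, whatever its explicit form, and
\[
{\cal B}-\bar{\cal B}=2\sqrt{-\gamma}\,K-2\sqrt{-\bar\gamma}\,\bar K-(d-1)\tau+o(1)\,.
\]
On the other hand, we may insert $\sqrt{-\gamma}=\sqrt{-\bar\gamma}+\tau/2+o(1)$ and $\bar K_{ij}\gamma^{ij}=\bar K-\tau r^{-d}+o(r^{-d})$ in (\ref{kK}). Comparing the two expressions,
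\begin{equation}
\hat k^r_{\rm K}={\cal B}-\bar{\cal B}-d\,r^d\,\frac{(N-1)^2}N+o(1)\,.\label{compare}
\end{equation}

The constraint $d(d-1)=\frac12\dot\psi^2-N^2U$ gives $q_2=-\Delta/[4(d-1)]$, so the extra term in (\ref{compare}) starts at order $\phi_1^4\,r^{d-4\Delta}$. For $\Delta>d/4$, which is automatic if $d\geq4$, the Katz term therefore equals the GHY term plus all the gravitational counterterms, minus their AdS value. For $d=3$, $\frac12<\Delta\leq\frac34$ and $\phi_1\neq0$ this equality fails, and the difference is absorbed by $f_0$.\footnote{For Einstein gravity and non-integer $n$, $f_0$ has a closed form. On walls with $\phi_2=0$, write $1/N=H(\psi)$. The field equations become $\dot\psi/N=-2(d-1)H'$ and $U=2(d-1)^2H'^2-d(d-1)H^2$. At fixed $\gamma_{ij}$ the gravitational part of $\hat\Theta^r$ is $-2\delta(\sqrt{-\gamma}K)$, so that (\ref{kK}) gives $\hat V^r=r^d\delta[(d-2)H-d/H-2(d-1)fH']$. Hence $f_0$ is the Taylor polynomial, of degree less than $n-1$, of $(H-1)[(d-2)H+d]/[2(d-1)HH']$.}

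For $2<n<3$, the scalar part of $\hat k^r$ reduces on (\ref{bc}) to $-\frac\Delta2\sqrt{-\gamma}\,\phi^2-\lambda W(\phi_1)$ at infinity. These are the usual scalar counterterm and multi-trace term \cite{Papa}.

\section{Hairy black holes and the first law}

We follow the method of \cite{IW94}. Vary (\ref{noether}) about one of the above black holes, at fixed $\xi$, along a solution of the linearized equations which preserves (\ref{falloff}). Since $\xi$ is a symmetry of the unperturbed fields, $\delta[\hat\Theta^\mu({\cal L}_\xi)]={\cal L}_\xi\hat\Theta^\mu$. Using (\ref{dL}) for $\delta\hat L$, we find
\begin{equation}
\partial_\nu\big(\delta\hat{\cal K}_\xi^{\mu\nu}-2\,\xi^{[\mu}\hat\Theta^{\nu]}-\Phi\,\delta\hat{\cal F}^{\mu\nu}\big)=-\frac12Z^{\mu\alpha\beta}\delta F_{\alpha\beta}\,,\qquad Z^{\mu\alpha\beta}=3\,\xi^{[\mu}\hat{\cal F}^{\alpha\beta]}\,.\label{varied}
\end{equation}
The density $Z$ is divergence-free, by Maxwell's equations and ${\cal L}_\xi\hat{\cal F}=0$.

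If $\delta P=0$, the right-hand side is the divergence of $-Z^{\mu\alpha\beta}\delta A_\beta$. This vanishes on ${\cal H}$, where $\xi=0$, and at infinity. If $d=3$ and $\delta P\neq0$, we write $Z^{\mu\alpha\beta}=-\epsilon^{\mu\alpha\beta\nu}\partial_\nu\tilde\Phi$, with $\epsilon^{tr\theta\varphi}=1$. We choose $\tilde\Phi$ to have zero mean on the sphere at infinity, where $\delta F$ is uniform. It takes a constant value $\Phi_P$ on ${\cal H}$, and the right-hand side of (\ref{varied}) integrates over $\Sigma$ to $-2\kappa\,\Phi_P\,\delta P$.

On the left-hand side we use (\ref{wald}) at the horizon, and $\delta\hat{\cal K}_\xi^{tr}-\hat\Theta^r=2\kappa\,\delta\hat J^{tr}-\hat V^r$ at infinity. This gives
\begin{equation}
\delta M+\frac1{2\kappa}\lim_{r\to\infty}\oint\hat V^r=T\,\delta S+\Omega_a\,\delta J_a+\Phi_Q\,\delta Q+\Phi_P\,\delta P\,.\label{prelaw}
\end{equation}
By (\ref{V}), the second term vanishes under the boundary condition (\ref{bc}). The charges which appear in the Gibbs relation thus obey
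\begin{equation}
\delta M=T\,\delta S+\Omega_a\,\delta J_a+\Phi_Q\,\delta Q+\Phi_P\,\delta P\,.
\end{equation}

If instead $\phi_1$ and $\phi_2$ vary independently, then (\ref{V0}), (\ref{Jlin}) and (\ref{Jwall}) show that the left-hand side of (\ref{prelaw}) is
\begin{equation}
\frac1{2\kappa}\oint\Big\{d\,\sigma_*\,\delta e_{00}+\frac\lambda d\Big[(d-\Delta)\,\phi_2\,\delta\phi_1-\Delta\,\phi_1\delta\phi_2-p\,\phi_1^{n-1}\delta\phi_1\Big]\Big\}\,.\label{general}
\end{equation}
This extends the static, Einstein-gravity formulae of \cite{LPW}. It can be tested in two independent ways.\\

(1) For Einstein gravity with $d=3$, $\Delta=1$ and $p=0$, the expression (\ref{general}) is $\delta m_g+\frac1{12}(2\phi_2\delta\phi_1-\phi_1\delta\phi_2)$. L\"u, Pang and Pope \cite{LPP} obtained this combination from their exact dyonic solution.

(2) Take Einstein-Gauss-Bonnet gravity with coupling $\alpha$, for which $\sigma=1-2\alpha(d-1)(d-2)$ and $a=\alpha$. Add a free scalar with $d/3<\Delta<d/2$. For $ds^2=-\nu^2\tilde h\,dt^2+dr^2/\tilde h+r^2d\Omega^2$ the reduced Lagrangian is, up to a total derivative,
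\[
\nu\Big[(d-1)(r^d\Upsilon)'-\frac12r^{d-1}(\tilde h\phi'^2+m^2\phi^2)\Big]\,,\qquad\Upsilon=\Upsilon_0+y+\alpha(d-2)(d-3)\,y^2\,,\qquad y=\frac{1-\tilde h}{r^2}\,.
\]
A prime here denotes $\partial_r$. At $y=-1$ we have $\Upsilon=0$ and $d\Upsilon/dy=1-2\alpha(d-2)(d-3)$, which is $\sigma_*$. The equations for $\nu$ and $\tilde h$ integrate to
\[
(d-1)\Upsilon=-\frac\Delta2u^2+\frac{m_0}{r^d}+o(r^{-d})\,,\qquad(d-1)\,\sigma_*\ln\nu^2=-\frac\Delta2u^2-\frac{2\Delta(d-\Delta)}d\,\frac{\phi_1\phi_2}{r^d}+o(r^{-d})\,,
\]
with $m_0$ a constant. The terms in $u^2$ cancel in $g_{tt}$, as (\ref{falloff}) requires, and $(d-1)\sigma_*\mu=m_0+2\Delta(d-\Delta)\phi_1\phi_2/d$.

The reduced Lagrangian vanishes on shell, so $\nu\,[(d-1)r^d\delta\Upsilon-r^{d-1}\tilde h\phi'\delta\phi]$ is independent of $r$. At the horizon it equals $2\kappa T\delta S$ per unit solid angle. At infinity it equals
\[
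\delta m_0+\Delta\phi_1\delta\phi_2+(d-\Delta)\phi_2\delta\phi_1=(d-1)\,\sigma_*\,\delta\mu+\frac\lambda d\Big[(d-\Delta)\phi_2\delta\phi_1-\Delta\phi_1\delta\phi_2\Big]\,,
\]
in agreement with (\ref{general}).

\section{Concluding remarks}

ADJ left two questions open. One was the extension of their analysis to other potentials, to higher dimensions and to higher-derivative gravity. The other was the comparison with the counterterm method. Within the class (\ref{L}), the first is answered by (\ref{f}), (\ref{mass}) and (\ref{gibbs}), and the second by (\ref{compare}). Two facts made a general treatment possible. In the window (\ref{window}), the hair looks at each boundary point like a planar wall. The charge of such a wall is then fixed by a dilatation, without any knowledge of the interactions.

For Einstein gravity, counterterms give the Gibbs relation in great generality \cite{PS}, and can accommodate mixed boundary conditions \cite{Papa,AACM}. Boundary terms containing the radial derivative of a test scalar were studied in \cite{Extrinsic}. Beyond Einstein's theory, the general prescriptions that we know of concern pure gravity \cite{BCR,Araya,Guo}, while scalar couplings have been treated in particular models, for instance in \cite{Caceres}. Background subtraction has been extended to matter fields in \cite{XZ}, where it is noted that long-range hair leaves a term which no choice of background removes. Difficulties with that method for rotating supergravity black holes are reported in \cite{HR}. To our knowledge, neither a finite stationary action nor the charges (\ref{mass}) had been obtained for general higher-derivative theories with long-range hair.

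The result has limits. The fall-off (\ref{falloff}) is a hypothesis on the solutions, and we have not addressed their existence or stability. We have left out degenerate vacua, a mixing $\phi\,{\cal R}$, quadratic terms with more derivatives than those in (\ref{L}), parity-odd couplings, models with several scalars, and rotating black holes with a magnetic charge. Finally, for $\Delta\leq d/2-1$ and $\phi_1\neq0$, gradients along the boundary contribute to the divergences, and the reduction (\ref{split}) to a wall no longer holds.

\begin{thebibliography}{99}
\bibitem{Guo} W. Guo et al., ``Background subtraction method is not only much simpler, but also as applicable as the covariant counterterm method'', arXiv:2501.08214.
\end{thebibliography}

\end{document}
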